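\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Div}{Div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Small-data solutions of a chemotaxis-Navier-Stokes system\\ with matrix-valued sensitivity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
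\maketitle

\begin{abstract}
\noindent Cao and Lankeit proved that the system
\[
\left\{
\begin{array}{l}
n_t+u\cdot\na n=\Delta n-\na\cdot(nS(x,n,c)\na c),\\[3pt]
c_t+u\cdot\na c=\Delta c-nc,\\[3pt]
u_t+(u\cdot\na)u=\Delta u+\na P+n\na\Phi,\qquad \na\cdot u=0,
\end{array}
\right.
\]
with a bounded matrix-valued sensitivity $S$ and no-flux and no-slip conditions on the boundary of a smooth bounded domain in $\R^N$, $N\in\{2,3\}$, has global classical solutions that stabilize exponentially, provided that the initial data are close to $(m,0,0)$ in $L^{p_0}\times L^\infty\times L^N$ for some $p_0>\frac N2$. We give a short proof, with the same hypotheses and the same rates. The nonlinear boundary condition is absorbed into the choice of a function space, so that no approximation of $S$ is needed, and global existence and decay follow from one quadratic inequality.

\noindent{\bf Math Subject Classification (2020):} 35K55, 35B40, 35Q35, 35Q92, 92C17
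\end{abstract}

\section{Introduction}\label{sec:intro}

Aerobic bacteria suspended in water swim towards oxygen and consume it. Being heavier than the liquid around them, they also set this liquid in motion. Tuval et al.\ \cite{Tuval} described this interplay by a chemotaxis system coupled to the Navier-Stokes equations. Close to a surface the cells need not move parallel to the chemical gradient, and the macroscopic equations of Xue and Othmer \cite{XO} accordingly contain a matrix in place of the scalar sensitivity. For the cell density $n$, the oxygen concentration $c$, the fluid velocity $u$ and the pressure $P$ one thus arrives at
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
n_t=\Delta n-\na\cdot(nS(x,n,c)\na c)-u\cdot\na n &\text{in }\Om\times(0,\infty),\\[3pt]
c_t=\Delta c-nc-u\cdot\na c &\text{in }\Om\times(0,\infty),\\[3pt]
u_t=\Delta u-(u\cdot\na)u+\na P+n\na\Phi,\quad\na\cdot u=0 &\text{in }\Om\times(0,\infty),\\[3pt]
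(\na n-nS(x,n,c)\na c)\cdot\nu=\na c\cdot\nu=0,\quad u=0 &\text{on }\partial\Om\times(0,\infty),\\[3pt]
(n,c,u)(\cdot,0)=(n_0,c_0,u_0) &\text{in }\Om.
\end{array}
\right.
\end{equation}
Here $\Om\subset\R^N$ is a bounded domain with smooth boundary and outer unit normal $\nu$, and $\Phi$ is a given potential.

For suitable scalar sensitivities, an energy inequality leads to global classical solutions in two dimensions \cite{W12} and to global weak solutions in three \cite{W16}. Matrix-valued $S$ spoil this inequality. Classical solutions have nevertheless been found for small $\|c_0\|_{L^\infty(\Om)}$ in the planar fluid-free case \cite{LSWX}, and also with a planar Navier-Stokes fluid or a three-dimensional Stokes fluid \cite{Cao}. The full three-dimensional problem was solved for small data by Cao and Lankeit \cite{CL}, and their theorem is our subject.

The proof in \cite{CL} has two stages. In the first, $S$ is assumed to vanish near $\partial\Om$, and a continuation argument in the manner of \cite{W10} is carried out. It involves estimates for $n$ in a continuum of Lebesgue spaces, a testing procedure for $c$ and a separate interpolation argument for $u$. In the second, the assumption on $S$ is removed by approximation. This takes uniform H\"older estimates, maximal regularity for the Stokes system, compactness, a weak solution concept, and parabolic Schauder theory for all three equations.

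Related problems have since been treated without such an approximation. Takeuchi and Watanabe \cite{TW} use maximal regularity for a system with signal production, in which $S$ does not depend on the unknowns and the data are small in Besov norms stronger than the supremum norm. For systems with an elliptic signal equation, Ahn, Kang and Lee \cite{AKL} and Ahn and Hwang \cite{AH} construct local solutions by means of parabolic H\"older and Schauder estimates for conormal problems. These results do not cover the theorem of \cite{CL}.

Our proof rests on three observations.
\begin{enumerate}
\item The boundary condition for $n$ says that the \emph{total} flux has no normal component. It is therefore automatically contained in the first equation, if that equation is read in the dual of $W^{1,q_0'}(\Om)$. In this space the problem is semilinear for every $S$. This use of dual spaces is due to Amann \cite{Amann}.
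\item If $m$ is the mean of $n_0$, we write $n=m+w$ and move the term $-mc$ into the semigroup. The remaining linear coupling is triangular: $c$ drives $w$, and $w$ drives $u$. A sum $Z$ of five time-weighted norms of the kind introduced by Weissler \cite{Weissler} and Kato \cite{Kato} then satisfies $Z\le K(\eps+Z^2)$. The norms are modelled on those in \cite{CL}, where the same triangular order governs the choice of constants.
\item Solutions of semilinear equations have time derivatives that are almost as regular as the solutions themselves. Hence classical regularity, including the pointwise boundary condition, is a matter of elliptic theory at each fixed time. This device is taken from Henry \cite{Henry}.
\end{enumerate}
The tools are thus classical, and our contribution lies in combining them so that most of the steps listed above disappear. We quote only standard facts on the heat and Stokes semigroups, on linear elliptic problems and on abstract semilinear equations.

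The framework is that of \cite{CL}. We assume that
\begin{equation}\label{condS}
S\in C^2(\Ombar\times[0,\infty)^2;\R^{N\times N}),\qquad |S|\le C_S,
\end{equation}
and that
\begin{equation}\label{data}
0\le n_0\in C^0(\Ombar),\qquad 0<c_0\in W^{1,q_0}(\Om),\qquad u_0\in D(A^\beta),
\end{equation}
where $A$ is the Dirichlet Stokes operator in $L^2_\sigma(\Om)$. We write $\lambda_1'$ for the smallest eigenvalue of $A$, and $\lambda_1$ for the smallest positive Neumann eigenvalue of $-\Delta$. A global classical solution is a quadruple that satisfies \eqref{sys} pointwise, with $n,c\ge0$ and
\begin{equation}\label{class}
\left\{
\begin{array}{l}
n,c,u\in C^0(\Ombar\times[0,\infty))\cap C^{2,1}(\Ombar\times(0,\infty)),\qquad P\in C^{1,0}(\Ombar\times(0,\infty)),\\[3pt]
c\in L^\infty((0,\infty);W^{1,q_0}(\Om)),\qquad u\in L^\infty((0,\infty);D(A^\beta)).
\end{array}
\right.
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{CL}}]\label{thm:main}
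Let $N\in\{2,3\}$, $p_0\in(\frac N2,\infty)$, $q_0\in(N,\infty)$, $\beta\in(\frac N4,1)$, $m>0$, $C_S>0$ and $\Phi\in C^{1+\delta}(\Ombar)$ for some $\delta>0$. Let $0<\al_1<\min\{m,\lambda_1\}$ and $0<\al_2<\min\{\al_1,\lambda_1'\}$. Then there are $\eps>0$ and $C_0>0$ with the following property. If $S$ satisfies \eqref{condS} and the initial data satisfy \eqref{data} and
\begin{equation}\label{small}
\frac1{|\Om|}\io n_0=m,\qquad \|n_0-m\|_{L^{p_0}(\Om)}\le\eps,\qquad \|c_0\|_{L^\infty(\Om)}\le\eps,\qquad \|u_0\|_{L^N(\Om)}\le\eps,
\end{equation}
then \eqref{sys} has a global classical solution such that, for all $t>0$,
\begin{equation}\label{decay}
\|n(t)-m\|_{L^\infty(\Om)}\le Ce^{-\al_1t},\qquad \|c(t)\|_{W^{1,q_0}(\Om)}\le Ce^{-\al_1t},\qquad \|u(t)\|_{L^\infty(\Om)}\le Ce^{-\al_2t}.
\end{equation}
The constant $C$ depends on $S$ only through $C_S$, and on the initial data only through an upper bound $M$ for $\|n_0\|_{L^\infty(\Om)}+\|c_0\|_{W^{1,q_0}(\Om)}+\|A^\beta u_0\|_{L^2(\Om)}$. Moreover, regardless of $M$, \eqref{decay} holds with $C_0\eps\max\{1,\frac1t\}$ in place of $C$.
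\end{thm}

\begin{remark}
In \cite{CL} the constant $C$ is quantified before the initial data. This cannot be taken literally: letting $t\searrow0$ in \eqref{decay} gives $\|n_0-m\|_{L^\infty(\Om)}\le C$, whereas \eqref{small} admits arbitrarily high narrow peaks. The last two sentences of the theorem give the two natural readings. One constant serves for all $t>0$ on bounded sets of data, and one constant serves for all data when $t\ge t_0>0$. The number $\eps$ is independent of $M$ and of the derivatives of $S$.
\end{remark}

Section \ref{sec:prelim} contains the linear estimates and the construction of local solutions. In Section \ref{sec:param} we fix the exponents and the weighted norms, and in Section \ref{sec:global} we prove global existence and decay. Section \ref{sec:reg} shows that the solution is classical and ends with the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

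From now on the parameters of Theorem \ref{thm:main} and a number $\mu\in(\al_2,\lambda_1')$ are fixed. The letter $C$ denotes constants that may depend on them, on $\Om$ and on the exponents involved, but not on $\eps$, on time, on the initial data or on the particular function $S$. Function spaces are taken over $\Om$ or $\Ombar$. We write $\|\cdot\|_\rho$ for the norm of $L^\rho$, $\calP$ for the Helmholtz projection, $e^{t\Delta}$ for the Neumann heat semigroup, and
\[
\om(t):=\min\{t,1\}.
\]

Let $W^{-1,q_0}$ denote the dual of $W^{1,q_0'}(\Om)$, where $\frac1{q_0}+\frac1{q_0'}=1$. The test functions are not required to vanish on $\partial\Om$. For a vector field $f\in L^{q_0}$ we define $\Div f\in W^{-1,q_0}$ by
\[
\langle\Div f,\varphi\rangle:=-\io f\cdot\na\varphi .
\]
For smooth $f$ and $g$, the identity $\Div f=g$ means that $\na\cdot f=g$ in $\Om$ \emph{and} $f\cdot\nu=0$ on $\partial\Om$. Let $B_\rho$ be the realization of $1-\Delta$ in $L^\rho$ under Neumann conditions.

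\begin{lem}\label{lem:dual}
The formula $\langle e^{t\Delta}\Lambda,\varphi\rangle:=\langle\Lambda,e^{t\Delta}\varphi\rangle$ extends the heat semigroup from $L^{q_0}$ to an analytic semigroup on $W^{-1,q_0}$. Its generator is $\Delta=\Div\na$ with domain $W^{1,q_0}$. For $\theta\in[\frac12,1]$, the domain of $(1-\Delta)^\theta$ in $W^{-1,q_0}$ is $D(B_{q_0}^{\theta-1/2})$.
\end{lem}
\begin{proof}
For $1<\rho<\infty$, the operator $B_\rho^{1/2}$ is an isomorphism from $W^{1,\rho}$ onto $L^\rho$ \cite{Seeley}. The adjoint of $B_{q_0'}^{1/2}$ is therefore an isomorphism $J\colon L^{q_0}\to W^{-1,q_0}$. It extends $B_{q_0}^{1/2}$ and commutes with $e^{t\Delta}$. Hence the extended semigroup is similar to the one on $L^{q_0}$, and the domain in question is $JD(B_{q_0}^\theta)=D(B_{q_0}^{\theta-1/2})$. For $\theta=1$ this is $W^{1,q_0}$. The generator agrees with $\Div\na$ on the dense subspace $D(B_{q_0})$ by Green's formula, and thus on all of $W^{1,q_0}$.
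\end{proof}

\begin{lem}\label{lem:semigroup}
Let $1\le\rho\le\tilde\rho\le\infty$, $d:=\frac N{2\rho}-\frac N{2\tilde\rho}$ and $k\in\{0,1\}$. For all $t>0$, $\varphi\in L^\rho$ and $f\in L^\rho\cap L^{q_0}$,
\begin{align}
\|e^{t\Delta}\varphi\|_{\tilde\rho}&\le C\om(t)^{-d}e^{-\lambda_1t}\|\varphi\|_\rho &&\text{if }\textstyle\io\varphi=0,\label{H0}\\
\|e^{t\Delta}\Div f\|_{\tilde\rho}&\le C\om(t)^{-\frac12-d}e^{-\lambda_1t}\|f\|_\rho,\label{Hw}\\
\|\na^ke^{t(\Delta-m)}\varphi\|_{\tilde\rho}&\le C\om(t)^{-\frac k2-d}e^{-mt}\|\varphi\|_\rho,\label{Hc}\\
\|\na^ke^{-tA}\calP\varphi\|_{\tilde\rho}&\le C\om(t)^{-\frac k2-d}e^{-\mu t}\|\varphi\|_\rho &&\text{if }1<\rho\le\tilde\rho<\infty,\label{Su}\\
\|A^\beta e^{-tA}\calP\varphi\|_2&\le C\om(t)^{-\beta-d}e^{-\mu t}\|\varphi\|_\rho &&\text{if }1<\rho\le\tilde\rho=N.\label{SA}
\end{align}
\end{lem}
\begin{proof}
Estimate \eqref{H0} and the bound $\|\na e^{t\Delta}\varphi\|_{\tilde\rho}\le C\om(t)^{-\frac12-d}e^{-\lambda_1t}\|\varphi\|_\rho$ are \cite[Lemma 1.3 (i), (ii)]{W10}. They give \eqref{Hc}, after splitting off the mean of $\varphi$ if $k=0$. The gradient bound for the conjugate exponents gives \eqref{Hw}, because $\io\varphi\,e^{t\Delta}\Div f=-\io f\cdot\na e^{t\Delta}\varphi$ for smooth $\varphi$. Estimate \eqref{Su} combines the usual $L^\rho$-$L^{\tilde\rho}$ estimates for the Stokes semigroup \cite{Giga} with the boundedness of $\calP$ in $L^\rho$ \cite{FM}. For \eqref{SA}, apply the spectral theorem to the first factor of $A^\beta e^{-tA/2}\,e^{-tA/2}$, and apply \eqref{Su} and $L^N\into L^2$ to the second.
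\end{proof}

All time integrals will be handled by the following form of \cite[Lemma 1.2]{W10}.

\begin{lem}\label{lem:integral}
If $\eta,\sigma\in[0,1)$ and $\al<\lambda$, then
\[
\int_0^t\om(t-s)^{-\eta}e^{-\lambda(t-s)}\,\om(s)^{-\sigma}e^{-\al s}\,ds\le C\om(t)^{1-\eta-\sigma}e^{-\al t}\qquad\text{for all }t>0.
\]
\end{lem}
\begin{proof}
Multiply by $e^{\al t}$. For $t\le1$, the left side is then at most $t^{1-\eta-\sigma}\int_0^1(1-s)^{-\eta}s^{-\sigma}ds$. For $t>1$, splitting at $s=\frac12$ bounds it by $2\int_0^1s^{-\sigma}ds+2\int_0^\infty\om(s)^{-\eta}e^{-(\lambda-\al)s}ds$.
\end{proof}

We now rewrite \eqref{sys} for $y=(w,c,u)$, where $n=m+w$. With $z_\pm:=\max\{\pm z,0\}$, let
\[
\begin{array}{lll}
f_1:=n_+S(\cdot,n_+,c_+)\na c,\qquad& g_1:=wc,\qquad& h_1:=w\na\Phi,\\[3pt]
f_2:=wu,& g_2:=u\cdot\na c,& h_2:=(u\cdot\na)u,
\end{array}
\]
and $f:=f_1+f_2$, $g:=g_1+g_2$, $h:=h_1-h_2$. We shall solve $y_t+Ly=F(y)$ with
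\[
L:=\operatorname{diag}(-\Delta,\;m-\Delta,\;A),\qquad F(y):=(-\Div f,\;-g,\;\calP h),
\]
in the spaces
\[
X:=W^{-1,q_0}\times L^{q_0}\times L^2_\sigma,\qquad Y:=C^0\times W^{1,q_0}\times D(A^\beta).
\]
The phase space $Y$ is that of \cite{W12,CL}. The operator $L$ is sectorial in $X$, and $e^{-tL}$ restricts to a strongly continuous semigroup on $Y$. Fix $\theta$ and $\gamma$ with
\[
\max\Big\{\beta,\frac12+\frac N{2q_0}\Big\}<\theta<1,\qquad 0<\gamma<\min\Big\{\delta,\;\frac12,\;2\beta-\frac N2,\;2\theta-1-\frac N{q_0}\Big\},
\]
and put $X^\theta:=D((1+L)^\theta)$. Lemma \ref{lem:dual} and the embedding theorem for domains of fractional powers \cite[Theorem 1.6.1]{Henry} give
\begin{equation}\label{embed}
X^\theta\into C^\gamma\times C^{1+\gamma}\times D(A^\beta)\into Y,\qquad D(A^\beta)\into C^\gamma\cap W^{1,N}.
\end{equation}
In particular, the norm of $Y$ controls $\|w\|_\infty$, $\|c\|_\infty$, $\|u\|_\infty$, $\|\na c\|_{q_0}$ and $\|\na u\|_2$. Consequently $F\colon Y\to X$ is Lipschitz continuous on bounded sets, and $\|F(y)\|_X\le C(1+\|y\|_Y)^2$. The Lipschitz constants involve derivatives of $S$, but the last bound involves only $C_S$.

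\begin{lem}\label{lem:local}
For each $y_0\in Y$ there are $\Tmax\in(0,\infty]$ and $y\in C^0([0,\Tmax);Y)$ such that
\begin{equation}\label{mild}
y(t)=e^{-tL}y_0+\int_0^te^{-(t-s)L}F(y(s))\,ds\qquad\text{for all }t\in[0,\Tmax),
\end{equation}
and the following hold.
\begin{itemize}
\item[\rm(i)] If $\Tmax<\infty$, then $\|y(t)\|_Y\to\infty$ as $t\nearrow\Tmax$.
\item[\rm(ii)] The integral in \eqref{mild} belongs to $C^0([0,\Tmax);X^\theta)$. In particular, $y\in C^0((0,\Tmax);X^\theta)$.
\item[\rm(iii)] For each $R_0>0$ there are $\tau\in(0,1)$ and $R>0$, depending on $S$ only through $C_S$, such that $\|y_0\|_Y\le R_0$ implies $\|y(t)\|_Y\le R$ for all $t<\min\{\tau,\Tmax\}$.
\end{itemize}
\end{lem}
\begin{proof}
By analyticity, $\|e^{-tL}\|_{X\to X^\theta}\le Ct^{-\theta}$ for $t\le1$. Hence, for any continuous $Y$-valued function $y$, the integral in \eqref{mild} is continuous with values in $X^\theta$. This will give (ii). The right side $\Psi y$ of \eqref{mild} moreover satisfies, with some $C_1\ge1$,
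\begin{equation}\label{short}
\|\Psi y(t)\|_Y\le C_1\|y_0\|_Y+C_1t^{1-\theta}\Big(1+\sup_{s\le t}\|y(s)\|_Y\Big)^2\qquad\text{for }t\le1.
\end{equation}
Given $R_0\ge\|y_0\|_Y$, let $R:=C_1R_0+1$ and choose $\tau\in(0,1)$ with $C_1\tau^{1-\theta}(1+R)^2<1$. For $\tau'\le\tau$, the map $\Psi$ sends the closed ball of radius $R$ in $C^0([0,\tau'];Y)$ into itself. Its Lipschitz constant there is at most $C(\tau')^{1-\theta}$ times that of $F$ on $\{\|y\|_Y\le R\}$. So it is a contraction for some $\tau'$ that depends only on $R_0$ and $S$. Repeating this step yields a maximal solution with property (i). By \eqref{short}, $\|y(t)\|_Y$ cannot reach the value $R$ before time $\tau$, which is (iii).
\end{proof}

In the remainder of the paper, the data satisfy \eqref{data} and \eqref{small}, and $y=(w,c,u)$ is the solution emanating from $y_0=(n_0-m,c_0,u_0)$.

\section{Constants and parameters}\label{sec:param}

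One small parameter determines all exponents. Fix $\ka\in(0,\frac16)$ such that $\frac N{2p_0}\le1-3\ka$ and $\beta+\ka<1$, and define $p$, $q$ and $r$ by
\[
\frac N{2p}=1-3\ka,\qquad \frac N{2q}=\frac12-2\ka,\qquad \frac N{2r}=\ka .
\]
Then $1<p\le p_0$ and $p<N<q<r<\infty$. For $T\in(0,\Tmax)$ we write
\[
[v]_{\rho,a,\al}:=\sup_{0<t\le T}\om(t)^ae^{\al t}\|v(t)\|_\rho
\]
and set $Z=Z(T):=Z_w+Z_c+Z_u$, where
\[
Z_w:=[w]_{q,\frac12-\ka,\al_1},\qquad Z_c:=[c]_{\infty,0,\al_1}+[\na c]_{\infty,\frac12,\al_1},\qquad Z_u:=[u]_{r,\frac12-\ka,\al_2}+[\na u]_{N,\frac12,\al_2}.
\]

\begin{lem}\label{lem:holder}
Each term $v$ in the following table satisfies $[v]_{\rho,\sigma,\al}\le Cb$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cc|cc|cc}
v& f_1&f_2&g_1&g_2&h_1&h_2\\\hline
\frac N{2\rho}&\frac12-2\ka&\frac12-\ka&\frac12-2\ka&\ka&\frac12&\frac12+\ka\\
\sigma&1-\ka&1-2\ka&\frac12-\ka&1-\ka&\frac12-\ka&1-\ka\\
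\al&\al_1&\al_1&\al_1&\al_1&\al_2&\al_2\\
b&(1+Z_w)Z_c&Z_wZ_u&Z_wZ_c&Z_uZ_c&Z_w&Z_u^2
\end{array}
\]
\end{lem}
\begin{proof}
In the order of the columns, H\"older's inequality bounds $\|v\|_\rho$ by a constant multiple of
\[
(1+\|w\|_q)\|\na c\|_\infty,\quad \|w\|_q\|u\|_r,\quad \|w\|_q\|c\|_\infty,\quad \|u\|_r\|\na c\|_\infty,\quad \|w\|_q,\quad \|u\|_r\|\na u\|_N .
\]
Insert the definitions of $Z_w$, $Z_c$ and $Z_u$, add the exponents of $\om$, and use $\om\le1$ and $0<\al_2<\al_1$.
\end{proof}

\section{Global existence and decay}\label{sec:global}

We estimate seven norms at once: the five that make up $Z$, and two more that are needed for the extensibility criterion.

\begin{lem}\label{lem:key}
The function $Z$ is finite and continuous on $(0,\Tmax)$, with $Z(0+)\le C\eps$. For all $T\in(0,\Tmax)$,
\begin{align}
Z_c&\le C(\eps+Z^2),\label{Zc}\\
Z_w+[w]_{\infty,1-3\ka,\al_1}&\le C(\eps+Z_c+Z^2),\label{Zw}\\
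Z_u+[A^\beta u]_{2,\beta,\al_2}&\le C(\eps+Z_w+Z^2).\label{Zu}
\end{align}
\end{lem}
\begin{proof}
The seven norms are listed in the table below, each with the exponent $a$ of its weight. Their rate $\al$ is $\al_1$ for $w$ and $c$, and $\al_2$ for $u$.

Consider first the term $e^{-tL}y_0$ in \eqref{mild}. By \eqref{small}, $n_0-m$ has mean zero and $\|n_0-m\|_p\le C\eps$. We apply \eqref{H0} with $\rho=p$, \eqref{Hc} with $\rho=\infty$, and \eqref{Su} and \eqref{SA} with $\rho=N$. This shows that each of the seven norms of $e^{-tL}y_0$ is at most $C\eps\,\om(t)^{-a}e^{-\al t}$. By \eqref{embed} and Lemma \ref{lem:local}\,(ii), each of these norms of $y(t)$ is continuous for $t>0$, and each of these norms of the integral in \eqref{mild} tends to $0$ as $t\searrow0$. This proves the first assertion.

Each component of that integral contains two of the terms $v$ from Lemma \ref{lem:holder}. By \eqref{Hw}--\eqref{SA}, such a term contributes at most
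\begin{equation}\label{duhamel}
Cb\int_0^t\om(t-s)^{-\eta}e^{-\lambda(t-s)}\,\om(s)^{-\sigma}e^{-\al s}\,ds .
\end{equation}
Here $\lambda$ equals $\lambda_1$, $m$ or $\mu$ for $w$, $c$ or $u$, respectively, so that $\al<\lambda$ in all cases. The exponents $\eta$ are as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|cc|cc}
\text{norm}&a&v&\multicolumn{2}{c|}{\eta}&\multicolumn{2}{c}{\eta+\sigma-1}\\\hline
\|w\|_q&\frac12-\ka&f_1,\ f_2&\frac12&\frac12+\ka&\frac12-\ka&\frac12-\ka\\
\|w\|_\infty&1-3\ka&f_1,\ f_2&1-2\ka&1-\ka&1-3\ka&1-3\ka\\\hline
\|c\|_\infty&0&g_1,\ g_2&\frac12-2\ka&\ka&-3\ka&0\\
\|\na c\|_\infty&\frac12&g_1,\ g_2&1-2\ka&\frac12+\ka&\frac12-3\ka&\frac12\\\hline
\|u\|_r&\frac12-\ka&h_1,\ h_2&\frac12-\ka&\frac12&-2\ka&\frac12-\ka\\
\|\na u\|_N&\frac12&h_1,\ h_2&\frac12&\frac12+\ka&-\ka&\frac12\\
\|A^\beta u\|_2&\beta&h_1,\ h_2&\beta&\beta+\ka&\beta-\frac12-\ka&\beta
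\end{array}
\]
Throughout, $\eta<1$, $\sigma<1$ and $\eta+\sigma-1\le a$. Lemma \ref{lem:integral} therefore bounds \eqref{duhamel} by $Cb\,\om(t)^{-a}e^{-\al t}$. Finally, $b\le Z_c+Z^2$ for $f_1$, $b=Z_w$ for $h_1$, and $b\le Z^2$ for the other four terms.
\end{proof}

\begin{proposition}\label{prop:global}
There is $\eps>0$ such that \eqref{small} implies $\Tmax=\infty$ and, for all $t>0$,
\begin{equation}\label{uniform}
\|w(t)\|_\infty+\|c(t)\|_{W^{1,\infty}}\le\frac{C\eps}{\om(t)}\,e^{-\al_1t},\qquad \|A^\beta u(t)\|_2\le\frac{C\eps}{\om(t)}\,e^{-\al_2t}.
\end{equation}
\end{proposition}
\begin{proof}
Insert \eqref{Zc} into \eqref{Zw}, and the result into \eqref{Zu}. We obtain a constant $K$, independent of $\eps$, such that $Z(0+)\le K\eps$ and
\[
Z+[w]_{\infty,1-3\ka,\al_1}+[A^\beta u]_{2,\beta,\al_2}\le K(\eps+Z^2)\qquad\text{for all }T\in(0,\Tmax).
\]
Let $\eps:=\frac1{8K^2}$. If $Z(T)\le2K\eps$, then the right side is at most $\frac32K\eps$. So the continuous function $Z$ never reaches $2K\eps$, and the left side stays below $\frac32K\eps$. This gives \eqref{uniform} on $(0,\Tmax)$. Lemma \ref{lem:local}\,(i) now rules out $\Tmax<\infty$.
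\end{proof}

\section{Regularity and the boundary condition}\label{sec:reg}

We fix $\eps$ as in Proposition \ref{prop:global}. Differentiability in time comes from the following general fact.

\begin{lem}[{\cite[Lemma 3.3.2 and Theorem 3.5.2]{Henry}}]\label{lem:henry}
Let $L$ be a sectorial operator in a Banach space $X$, let $\theta\in(0,1)$, and let $F\colon X^\theta\to X$ be locally Lipschitz continuous. Suppose that $y\in C^0([t_0,t_1];X^\theta)$ satisfies $y(t)=e^{-(t-t_0)L}y(t_0)+\int_{t_0}^te^{-(t-s)L}F(y(s))\,ds$. Then on $(t_0,t_1)$ we have $y(t)\in D(L)$ and $y_t+Ly=F(y)$, and $y_t$ is continuous with values in $X^\theta$.
\end{lem}

By Lemma \ref{lem:local}\,(ii), this applies to our solution for all $0<t_0<t_1$. In view of \eqref{embed} and of $Ly=F(y)-y_t$, we obtain
\begin{equation}\label{strong}
(w,c,u)\in C^1\big((0,\infty);C^\gamma\times C^{1+\gamma}\times C^\gamma\big)\cap C^0\big((0,\infty);W^{1,q_0}\times W^{2,q_0}\times D(A)\big).
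\end{equation}
For every $t>0$, moreover,
\begin{equation}\label{elliptic}
\Delta w=\Div f+w_t,\qquad \Delta c=c_t+nc+u\cdot\na c,\qquad Au=\calP(h-u_t),
\end{equation}
where the first two identities hold in $W^{-1,q_0}$. We can now drop the positive parts in $f_1$.

\begin{lem}\label{lem:sign}
We have $n\ge0$ and $c\ge0$.
\end{lem}
\begin{proof}
Test the first identity in \eqref{elliptic} with $n_-\in W^{1,q_0}\subset W^{1,q_0'}$. Almost everywhere we have $f_1\cdot\na n_-=0$ and $f_2\cdot\na n_-=-u\cdot\na(mn_-+\frac12n_-^2)$. The latter has integral zero, since $u$ is solenoidal and vanishes on $\partial\Om$. Hence
\[
\frac12\frac d{dt}\io n_-^2=-\io|\na n_-|^2\le0 .
\]
As $n$ is continuous up to $t=0$ and $n_0\ge0$, it follows that $n\ge0$. In the same way,
$\frac12\frac d{dt}\io c_-^2=-\io|\na c_-|^2-\io nc_-^2\le0$, and so $c\ge0$.
\end{proof}

Next we recall the $L^p$ and Schauder theory for the Neumann problem and the stationary Stokes problem.

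\begin{lem}\label{lem:elliptic}
{\rm(i)} Let $v\in W^{1,q_0}$ satisfy $\Delta v=\Div\xi+\zeta$ in $W^{-1,q_0}$. If $\xi\in W^{1,q_0}$ and $\zeta\in L^{q_0}$, then $v\in W^{2,q_0}$. If $\xi\in C^{1+\gamma}$ and $\zeta\in C^\gamma$, then $v\in C^{2+\gamma}$, and pointwise
\[
\Delta v=\na\cdot\xi+\zeta\ \text{ in }\Om,\qquad \na v\cdot\nu=\xi\cdot\nu\ \text{ on }\partial\Om.
\]
{\rm(ii)} Let $v\in D(A)$ satisfy $Av=\calP\zeta$. If $\zeta\in L^6$, then $v\in W^{2,6}$. If $\zeta\in C^\gamma$, then $v\in C^{2+\gamma}$ and $-\Delta v+\na\pi=\zeta$ for some $\pi\in C^{1+\gamma}$ with $\io\pi=0$.

In each case the norm of $v$ in the conclusion is bounded in terms of the norms in the hypotheses.
\end{lem}
\begin{proof}
For (i), note that $v\in W^{1,q_0}\into C^\gamma$. The problem $\tilde v-\Delta\tilde v=v-\na\cdot\xi-\zeta$ in $\Om$, $\na\tilde v\cdot\nu=\xi\cdot\nu$ on $\partial\Om$, has a solution with the asserted regularity and bound, by \cite[Section 2.4.2]{Grisvard} and \cite[Section 6.7]{GT}. Since $v$ is a weak solution of the same problem and weak solutions in $W^{1,2}$ are unique, $v=\tilde v$. For (ii), see \cite[Sections IV.6 and IV.7]{Galdi}.
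\end{proof}

\begin{lem}\label{lem:classical}
The functions $n$, $c$ and $u$ belong to $C^{2,1}(\Ombar\times(0,\infty))$. Together with some $P\in C^{1,0}(\Ombar\times(0,\infty))$ they satisfy \eqref{sys} pointwise.
\end{lem}
\begin{proof}
We apply Lemma \ref{lem:elliptic} to \eqref{elliptic} at a fixed time. By \eqref{strong}, all resulting bounds are uniform for $t$ in compact subsets of $(0,\infty)$.

Since $u\in D(A)\into W^{1,6}\cap L^\infty$, we have $h-u_t\in L^6$, and so $u\in W^{2,6}\into C^{1+\gamma}$. Then $h-u_t\in C^\gamma$, whence $u\in C^{2+\gamma}$ and $-\Delta u+\na\pi=h-u_t$ with $\io\pi=0$.

Next, $c_t+nc+u\cdot\na c\in C^\gamma$, so that $c\in C^{2+\gamma}$ and $\na c\cdot\nu=0$ on $\partial\Om$.

Finally, $f=nS(\cdot,n,c)\na c+wu$ by Lemma \ref{lem:sign}. From $w\in W^{1,q_0}$ and $q_0>N$ we get $f\in W^{1,q_0}$, and hence $w\in W^{2,q_0}\into C^{1+\gamma}$. As $S$ is of class $C^2$, this gives $f\in C^{1+\gamma}$. Therefore $w\in C^{2+\gamma}$, with $w_t=\Delta w-\na\cdot f$ in $\Om$ and $\na w\cdot\nu=f\cdot\nu$ on $\partial\Om$. Because $\na\cdot u=0$ in $\Om$ and $u=0$ on $\partial\Om$, these are the equation and the boundary condition for $n$ in \eqref{sys}.

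As functions of $t>0$, all three components are thus locally bounded in $C^{2+\gamma}$ and continuous in $C^0$. By the Arzel\`a-Ascoli theorem they are continuous in $C^2$. Together with \eqref{strong} this is $C^{2,1}$-regularity. It follows that $\na\pi=h-u_t+\Delta u$ is continuous on $\Ombar\times(0,\infty)$, and so is $\pi$, since $\io\pi=0$. The third equation of \eqref{sys} holds with $P:=-\pi-m\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:global} and Lemmata \ref{lem:sign} and \ref{lem:classical}, $(n,c,u,P)$ is a global pointwise solution with $n,c\ge0$. It is continuous up to $t=0$, because $y\in C^0([0,\infty);Y)$. Since $D(A^\beta)\into L^\infty$, \eqref{uniform} yields \eqref{decay} with $C_0\eps\max\{1,\frac1t\}$ in place of $C$.

Given $M$, take $\tau$ and $R$ from Lemma \ref{lem:local}\,(iii) with $R_0:=M+m$. For $t<\tau$ we have $\|y(t)\|_Y\le R\le Re^{\al_1}e^{-\al_1t}$, and for $t\ge\tau$ we use \eqref{uniform} with $\om(t)\ge\tau$. This proves \eqref{decay} for all $t>0$, with a constant of the stated kind. It also shows that $y$ is bounded in $Y$ on $(0,\infty)$, which completes the verification of \eqref{class}.
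\end{proof}

\end{document}
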